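\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bP}{\overline{\Phi}}

\title{\bf A Reverse Benjamini--Yekutieli Inequality\\ Under Arbitrary Covariance Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation can make the Benjamini--Hochberg (BH) procedure conservative, and this is a common reason for building the covariance matrix into a multiple testing method. We determine how conservative it can be when the test statistics are jointly normal. For $p$ true null hypotheses and any correlation matrix, the false discovery rate (FDR) of BH at level $\alpha$ is at least $\alpha/H_p$, where $H_p=1+1/2+\cdots+1/p$. This reverses the Benjamini--Yekutieli bound $\alpha H_p$. Without normality the FDR can be as small as $\alpha/p$. The factor $H_p$ is asymptotically exact as $\alpha\to0$ and then $p\to\infty$, and it has the right order at every fixed level. With $p_1$ strong signals the factor becomes essentially $\log(p/p_1)$, and a further bound covers arbitrary means. All these bounds come from one finite-sample inequality for step-up procedures. It follows that knowledge of the covariance matrix can raise the level of BH by at most a logarithmic factor, even in very sparse problems.
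\end{abstract}

\section{Introduction}
Large scale studies test many correlated hypotheses at once. In a genome-wide association study, for example, neighboring markers are in linkage disequilibrium and their test statistics move together. The usual error criterion is the false discovery rate of Benjamini \& Hochberg (1995). If a procedure makes $R$ rejections and $V$ of them are true nulls, then $\FDP=V/(R\vee1)$ and $\FDR=E(\FDP)$. Let $p_0$ and $p_1$ be the numbers of true and false nulls among $p$ hypotheses, and put $\pi_0=p_0/p$.

Given ordered $P$-values $P_{(1)}\le\cdots\le P_{(p)}$ and critical values $0<u_1\le\cdots\le u_p\le1$, the step-up procedure sets
\begin{equation}\label{stepup}
R=\max\{k:P_{(k)}\le u_k\},\qquad \max\emptyset=0,
\end{equation}
and rejects the $R$ hypotheses with $P_i\le u_R$. The BH procedure at level $\alpha\in(0,1)$ takes $u_k=k\alpha/p$. If every null is true, its FDR is $P(R\ge1)$, the size of the test of Simes (1986).

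Under independence BH has FDR exactly $\pi_0\alpha$. Dependence can move the FDR in either direction, and most of the theory concerns the upward one. Hommel (1983), for the global null, and Benjamini \& Yekutieli (2001), in general, bounded the inflation by $H_p$ under any dependence. For two-sided normal tests, Dobriban (2026) and Lei (2026) showed that inflation does occur, and Wei (2026) bounded it by a quantity free of $p$.

The downward direction motivates a different line of work. Han, Gu \& Fan (2010) argue that a valid procedure still loses efficiency if it ignores the actual covariance matrix. In their simulations the FDR of BH drops markedly under strong correlation, and they propose to calibrate the threshold from the principal factors. How much of the error budget can BH leave unspent? We know of no answer that covers every covariance matrix.

This paper gives one. As in Han, Gu \& Fan (2010), let
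\begin{equation}\label{model}
(Z_1,\cdots,Z_p)^T\sim N(\bmu,\bSigma),\qquad P_i=2\bP(|Z_i|),\qquad H_{0i}:\mu_i=0,
\end{equation}
where $\bP=1-\Phi$ and $\bSigma=(\rho_{ij})$ is any correlation matrix, possibly singular. Write $F_{\bSigma}(\alpha)$ for the FDR of BH when $\bmu=0$. We prove that
\[
F_{\bSigma}(\alpha)\ \ge\ \frac{\alpha}{H_p}\qquad\text{for all }p,\ \alpha\text{ and }\bSigma,
\]
we show that $H_p$ is asymptotically sharp, and we extend the bound to models with signals. The idea is to follow the adjusted $P$-value of one hypothesis while its own statistic grows. On the logarithmic scale, the adjusted value cannot move faster than the raw one. We do not settle the harder question on the other side, namely whether $F_{\bSigma}(\alpha)\le\alpha$ always holds.

Section 2 explains the problem. Section 3 states the results and compares them with earlier work. Section 4 applies them to calibration, and Section 5 discusses their limits. The proofs are in the Appendix.

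\section{Motivation of the Study}
Regress a phenotype on each of $p$ markers separately. With normal errors of known variance, and conditionally on the genotypes, the standardized slopes follow (\ref{model}), and $\bSigma$ is the sample correlation matrix of the markers (Han, Gu \& Fan 2010, Section 2). So $\bSigma$ is known, but it has no particular structure, and it is singular when there are fewer subjects than markers.

Since $\bSigma$ is known, one can simulate the error rate of a procedure and raise its nominal level until the target is met. For the Bonferroni procedure the gain can be a factor of $p$, as happens when all the statistics coincide. Uniform marginals alone permit the same gain for BH.

\medskip\noindent\textbf{Example 1: [Non-normal dependence]} Let $\alpha\le1/2$. With probability $\alpha/p$, let all the $P$-values equal one uniform draw from $(0,\alpha/p)$. Otherwise cut $(\alpha/p,1)$ into $p$ equal intervals, assign them to the hypotheses in random order, and draw each $P$-value uniformly from its interval. Every $P_i$ is uniform on $(0,1)$. In the second case
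\[
P_{(k)}>\frac{\alpha}{p}+\frac{(k-1)(1-\alpha/p)}{p}\ge\frac{k\alpha}{p}\qquad\text{for all }k,
\]
so BH rejects nothing. Its FDR is therefore $\alpha/p$.

\medskip
In this example a very small $P$-value brings all the others with it, while a slightly larger one brings none. Normal statistics cannot change their behavior so abruptly. The next section makes this precise.

\section{Bounding the False Discovery Rate from Below}
Let $r_i=\#\{j:P_j\le P_i\}$ be the rank of $P_i$, with ties given the largest rank. Put $H_0=0$ and $H_k=\sum_{j\le k}1/j$.

\subsection{A Rank Inequality}
\begin{theorem}\label{main}
Consider the step-up procedure (\ref{stepup}) in model (\ref{model}), with arbitrary $\bmu$, $\bSigma$ and critical values. For every $i$ with $\mu_i=0$,
\begin{equation}\label{rank}
E\Big[\frac{I(H_{0i}\text{ is rejected})}{u_{r_i}}\Big]\ \ge\ 1 .
\end{equation}
The same holds for the one-sided $P$-values $\bP(Z_j)$. It also holds if some of the other $P$-values are replaced by zero.
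\end{theorem}

For independent statistics, the usual proof of FDR control shows that (\ref{rank}) is an equality when $u_{r_i}$ is replaced by $u_R$. Theorem \ref{main} says that half of this identity survives under every covariance matrix, provided that each rejection is weighted by its own rank.

\medskip\noindent\textbf{Example 2: [Equality]} If all the critical values are equal, (\ref{rank}) is an equality for every $\bSigma$. If all the statistics coincide, then $r_i=p$ and $H_{0i}$ is rejected exactly when $P_i\le u_p$. So (\ref{rank}) is then an equality for every choice of critical values.

\medskip
Summing over the hypotheses gives the reverse of the Benjamini--Yekutieli bound.

\begin{corollary}\label{global}
If $\bmu=0$, the size of any step-up test is at least the harmonic mean of its critical values:
\[
P(R\ge1)\ \ge\ \Big(\frac1p\sum_{k=1}^p\frac1{u_k}\Big)^{-1}.
\]
For BH at level $\alpha$, we have $E(H_R)\ge\alpha$, and hence $F_{\bSigma}(\alpha)\ge\alpha/H_p$.
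\end{corollary}

The proof of Theorem \ref{main} rests on the adjusted $P$-value
\begin{equation}\label{Q}
Q_i=\min_{1\le k\le p}\frac{\max(P_{(k)},P_i)}{u_k}.
\end{equation}
The hypothesis $H_{0i}$ is rejected exactly when $Q_i\le1$. For BH, $\alpha Q_i$ is the smallest level at which it is rejected.

\begin{proposition}\label{lip}
Suppose $\mu_i=0$. Fix the sign of $Z_i$ and the residuals $Z_j-\rho_{ij}Z_i$, $j=1,\cdots,p$. Then $-\log Q_i$ is a Lipschitz function of $-\log P_i$, with Lipschitz constant one.
\end{proposition}

\subsection{Signals and Weak Correlation}
We now allow false nulls. The next result applies to BH and to every procedure that enlarges its rejection set.

\begin{theorem}\label{signals}
In model (\ref{model}), let $R$ be the number of rejections of BH at level $\alpha$. Consider any procedure that rejects at least the hypotheses rejected by BH.
\begin{itemize}
\item[(i)] For every $\bmu$, every $\bSigma$ and every integer $1\le s\le p$, its FDR satisfies
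\[
\FDR\ \ge\ \frac{\pi_0\alpha-P(R<s)}{1+\log(p/s)+p_1/s}.
\]
\item[(ii)] Suppose that $1\le p_1<p$ and that the false nulls have $P$-values equal to zero. Then for every $\bSigma$,
\[
E\Big[\log\frac1{1-\FDP}\Big]\ \ge\ \pi_0\alpha
\qquad\text{and}\qquad
\FDR\ \ge\ \frac{\pi_0^2\,\alpha}{\log(p/p_1)}.
\]
\end{itemize}
\end{theorem}

For example, suppose that BH makes at least $p_1/2$ rejections except with probability $\pi_0\alpha/2$. Then (i) gives $\FDR\ge\pi_0\alpha/\{6+2\log(2p/p_1)\}$, however the signals are correlated with the nulls.

Part (ii) is the limit of strong signals. Its first inequality shows that BH always spends its whole budget when errors are measured by $-\log(1-\FDP)$. This loss is close to the FDP unless the FDP is large. So with strong signals, BH can be markedly conservative only if some experiments produce a burst of false discoveries.

For weakly correlated statistics, the number of tests in Corollary \ref{global} can be replaced by
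\[
A=\frac1p\sum_{i,j}\rho_{ij}^2=\frac1p\sum_{i=1}^p\lambda_i^2,
\]
where $\lambda_1,\cdots,\lambda_p$ are the eigenvalues of $\bSigma$. We have $1\le A\le p$. In genetics, $A$ is the mean linkage disequilibrium score.

\begin{theorem}\label{ld}
For $\alpha\le1/4$, every $\bSigma$ and every integer $K\ge1$,
\[
F_{\bSigma}(\alpha)\ \ge\ \frac{\alpha}{H_K}\Big(1-\frac{16A}{K}\Big).
\]
In particular $F_{\bSigma}(\alpha)\ge\alpha/(2H_{\lceil32A\rceil})$. As $A\to\infty$, we also have $F_{\bSigma}(\alpha)\ge(1-o(1))\,\alpha/\log A$, uniformly in $p$ and $\alpha\le 1/4$.
\end{theorem}

\subsection{Asymptotic Sharpness}
The infima below are over all $p\times p$ correlation matrices. The first result shows that the harmonic number is the correct factor, including its leading constant.

\begin{theorem}\label{sharp}
\[
\lim_{p\to\infty}\ H_p\,\limsup_{\alpha\to0}\ \inf_{\bSigma}\frac{F_{\bSigma}(\alpha)}{\alpha}=1 .
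\]
\end{theorem}

The examples are one-factor models with correlations close to one. Their idiosyncratic variances are spread out so that, given a rejection, a wide range of ranks comes close to the BH boundary at the same time. Since $A\le p$, these examples also show that the last bound of Theorem \ref{ld} is sharp.

The logarithm is also present at conventional levels, and it does not require correlations close to one.

\begin{theorem}\label{fixed}
For every $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that, for all $p\ge2$,
\[
\frac{\alpha}{H_p}\ \le\ \inf_{\bSigma}F_{\bSigma}(\alpha)\ \le\ \frac{C_\alpha}{\log p}.
\]
The upper bound is attained by matrices with non-negative entries and smallest eigenvalue at least $7/16$.
\end{theorem}

\subsection{Relation with Other Methods}
Wei (2026, Section 2) proved that $F_{\bSigma}(\alpha)\le e\alpha$ for all $p$ and $\bSigma$. Together with Corollary \ref{global}, this gives
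\[
\frac{\alpha}{H_p}\ \le\ F_{\bSigma}(\alpha)\ \le\ e\alpha .
\]
Under arbitrary dependence the corresponding range runs from $\alpha/p$ to $\alpha H_p$. Normality therefore removes the logarithm on the liberal side, and reduces the factor $p$ to a logarithm on the conservative side. Wei's proof uses the convexity of $-\log\bP$, as ours does, but combines it with Pr\'ekopa's theorem to get a maximal inequality. Fixing the residuals from the regression on one statistic is a standard device; see Benjamini \& Yekutieli (2001) and Fithian \& Lei (2022).

Conservativeness has been computed before in particular models. Finner, Dickhaus \& Roters (2007) derived the limiting FDR for equicorrelated statistics, and Sun (2026) expanded it for weak factor loadings. Ghosh \& Sarkar (2026) gave covariance-specific lower and upper bounds that are exact under independence. The bounds in Corollary \ref{global} and Theorem \ref{signals}(ii) are uniform in $\bSigma$.

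The factor $H_p$ enters through the elementary comparison of the Simes statistic with the harmonic mean of the $P$-values, studied by Chen, Liu, Tan \& Wang (2023). The new step is the expectation bound (\ref{rank}). The scaling in the proof of Theorem \ref{sharp} is that of H\"usler \& Reiss (1989). Zhang (2026) derived the resulting limit of the Simes size and used it for upper bounds in fixed dimension. We rederive the part we need and then make this limit as small as possible.

\section{Calibration with a Known Covariance Matrix}
Suppose that an analyst who knows $\bSigma$ runs BH at a larger level $\alpha'<1$, and perhaps rejects further hypotheses as well.

\begin{corollary}\label{calib}
If the resulting procedure has FDR at most $\alpha$ when $\bmu=0$, then $\alpha'\le\alpha H_p$. If it has FDR at most $\alpha$ in the setting of Theorem \ref{signals}(ii), then $\alpha'\le\alpha\,\pi_0^{-2}\log(p/p_1)$.
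\end{corollary}

Take $p=10^6$ and $\alpha=0.05$, so that $H_p\approx14.4$. Whatever the correlation among the markers, raising the level cannot move the first BH cutoff from $|Z|\approx5.45$ to below about $4.96$. The same calibration of Bonferroni can move its cutoff from $5.45$ to $1.96$.

This clarifies where the gain of a covariance-aware method comes from. Han, Gu \& Fan (2010, Section 4) assume $p_1$ strong signals and choose one threshold $t$ so that an approximation to $E[V(t)/(V(t)+p_1)]$ equals $\alpha$. Here $V(t)$ counts the true nulls with $P_i\le t$. If all the null statistics coincide, the exact equation gives $t=\alpha/\pi_0$. In the same model BH has threshold $\alpha p_1/p$ with probability $1-\alpha$, which is far smaller. Yet its FDR is $\pi_0\alpha$.

So in this example the gain does not come from unspent FDR, and Theorem \ref{signals} shows that unspent FDR never accounts for more than a logarithmic factor when the signals are strong. A larger gain requires a different shape of the rejection boundary, or different test statistics, such as statistics adjusted for the common factors.

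\section{Discussion}
We have found how conservative BH can be under normal dependence. Under the global null the worst loss is a factor of order $\log p$, and it is asymptotically $H_p$ at small levels. The lower bounds hold in finite samples and need no assumption on the eigenvalues.

The results have three limits. First, the leading constant is determined only as the level tends to zero. At a fixed level we have only the order, and we have not shown that the bounds with signals are sharp. Second, Corollary \ref{calib} concerns procedures that contain the rejections of BH at a higher level. It does not bound the power of all procedures that use $\bSigma$. Third, the exact upper bound $F_{\bSigma}(\alpha)\le\alpha$ for two-sided tests remains open; see Zhang (2026) and Wei (2026). Our argument does not reach it, because it limits how fast an adjusted $P$-value moves but says nothing about the direction.

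\section{Appendix}
Write $\phi$ for the standard normal density and $\lambda=\phi/\bP$ for its hazard rate. The hazard rate is increasing, and $\lambda(v)\le2v$ for $v\ge1$. The following standard lemma is used in the proofs of Theorems \ref{sharp} and \ref{fixed}.

\begin{lemma}\label{doob}
Let $\widehat U$ be the empirical distribution function of $p$ independent uniform variables on $(0,1)$. For $u_0\in(0,1]$ and $x>0$,
\[
E\sup_{u_0\le u\le1}\Big(\frac{\widehat U(u)}{u}-1\Big)^2\le\frac4{pu_0},
\qquad
P\Big(\sup_{0<u\le1}\frac{\widehat U(u)}{u}\ge x\Big)\le\frac1x .
\]
\end{lemma}
\noindent Both bounds are Doob's inequalities for $\widehat U(u)/u$, which is a martingale with mean one as $u$ decreases (Storey, Taylor \& Siegmund 2004).

\medskip\noindent\textbf{Proof of Proposition \ref{lip}:}
Put $\psi(v)=-\log\{2\bP(v)\}$ for $v\ge0$. Since $\psi'=\lambda$, the function $\psi$ is increasing and convex. Let $z=|Z_i|$, let $\epsilon$ be the sign of $Z_i$, and let $Y_j=Z_j-\rho_{ij}Z_i$. Set $y=-\log P_i=\psi(z)$ and
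\[
m_j(z)=\min\{|Y_j+\epsilon\rho_{ij}z|,\ z\},\qquad
x_j=\psi(m_j(z))=-\log\max(P_j,P_i).
\]
Since $|\rho_{ij}|\le1$, the function $m_j$ is Lipschitz with constant one, and $m_j(z)\le z$.

Take $z<z'$. The interval with endpoints $m_j(z)$ and $m_j(z')$ has length at most $z'-z$, and its right endpoint is at most $z'$. The increment of an increasing convex function over such an interval is at most its increment over $[z,z']$. Therefore
\[
|\psi(m_j(z'))-\psi(m_j(z))|\le\psi(z')-\psi(z).
\]
So each $x_j$ is Lipschitz in $y$ with constant one. Let $x_{[k]}$ be the $k$th largest of $x_1,\cdots,x_p$. By (\ref{Q}),
\begin{equation}\label{h}
h(y):=-\log Q_i=\max_k\,\{x_{[k]}+\log u_k\}.
\end{equation}
Order statistics and maxima preserve the Lipschitz constant, which proves the claim.

For one-sided $P$-values, use $\psi=-\log\bP$ on the whole line, $z=Z_i$ and $m_j(z)=\min\{Y_j+\rho_{ij}z,z\}$, without fixing a sign. If $P_j$ is replaced by zero, then $x_j=y$. The argument is unchanged in both cases. \hfill$\square$

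\medskip\noindent\textbf{Proof of Theorem \ref{main}:}
If $Q_i\le1$, then some $k$ has $P_{(k)}\le u_k$ and $P_i\le u_k$. Then $k\le R$ and $P_i\le u_R$, so $H_{0i}$ is rejected. The converse follows by taking $k=R$ in (\ref{Q}). Taking $k=r_i$ in (\ref{Q}) gives $Q_i\le P_i/u_{r_i}$. Hence
\begin{equation}\label{point}
\frac{I(H_{0i}\text{ is rejected})}{u_{r_i}}\ \ge\ \frac{Q_i}{P_i}\,I(Q_i\le1).
\end{equation}

Since $\mu_i=0$, the variable $y=-\log P_i$ is standard exponential. It is independent of the residuals and, in the two-sided case, of the sign of $Z_i$. Condition on these. With $h$ as in (\ref{h}), the conditional mean of the right side of (\ref{point}) is
\[
\int_0^\infty e^{y-h(y)}I(h(y)\ge0)\,e^{-y}\,dy=\int_0^\infty e^{-h(y)}I(h(y)\ge0)\,dy .
\]
All $x_j\le y$ and $x_i=y$, so $y+\log u_1\le h(y)\le y$. Let $y_0=\sup\{y>0:h(y)<0\}$, with $y_0=0$ if the set is empty. The lower bound on $h$ shows that $y_0$ is finite.

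We claim that $0\le h(y)\le y-y_0$ for all $y>y_0$. The first inequality holds by the definition of $y_0$. If $y_0=0$, the second is the upper bound on $h$ above. If $y_0>0$, then $h(y_0)=0$ by continuity, and the second follows from Proposition \ref{lip}. The integral is therefore at least $\int_{y_0}^\infty e^{-(y-y_0)}dy=1$. \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary \ref{global}:}
The $k$th smallest $P$-value has rank at least $k$. Summing (\ref{rank}) over $i$ therefore gives
\[
p\ \le\ E\sum_{k=1}^R\frac1{u_k}\ \le\ P(R\ge1)\sum_{k=1}^p\frac1{u_k}.
\]
For BH, the middle term equals $(p/\alpha)E(H_R)$. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{signals}:}
Let $V$ be the number of false rejections of BH. A procedure containing the BH rejections makes at least $V$ false rejections and at most $p_1$ true ones. So its FDP is at least $V/(V+p_1)$, where $0/0=0$.

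(i) Apply Theorem \ref{main} with critical values $u_k=\alpha\max(k,s)/p$. Let $R'$ be the number of rejections of this auxiliary procedure and $\mathcal V$ its set of false rejections. Summing over the true nulls gives
\[
\pi_0\alpha\le E(S),\qquad S=\sum_{i\in\mathcal V}\frac1{\max(r_i,s)} .
\]
The auxiliary critical values agree with those of BH for $k\ge s$. On $\{R<s\}$ we therefore have $R'\le s$, and so $S\le1$. On $\{R\ge s\}$ the two procedures reject the same hypotheses. The $k$th smallest falsely rejected $P$-value has rank at least $k$, so on this event
\[
S\le f(V),\qquad f(v)=\sum_{k=1}^v\frac1{\max(k,s)} .
\]
For $v\le p$ we have both $f(v)\le v/s$ and $f(v)\le1+\log(p/s)$. Thus, for $V\ge1$,
\[
f(V)=\frac{V}{V+p_1}\Big\{f(V)+p_1\frac{f(V)}{V}\Big\}
\le\frac{V}{V+p_1}\Big\{1+\log\frac ps+\frac{p_1}{s}\Big\}.
\]
It follows that $\pi_0\alpha\le P(R<s)+\{1+\log(p/s)+p_1/s\}\,\FDR$.

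(ii) Apply Theorem \ref{main} to BH itself. The $k$th smallest null $P$-value now has rank at least $p_1+k$. Hence
\[
\pi_0\alpha\le E\sum_{k=1}^V\frac1{p_1+k}\le E\log\Big(1+\frac V{p_1}\Big)\le E\log\frac1{1-\FDP}.
\]
All the false nulls are rejected, so $\FDP\le\pi_0$. By convexity, $-\log(1-x)\le x\,\pi_0^{-1}\log(p/p_1)$ for $0\le x\le\pi_0$. This gives the second inequality. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{ld}:}
Let $N(t)=\#\{i:P_i\le t\}$. The indicator $I(P_i\le t)$ is an even function of $Z_i$, so its Hermite expansion has only even terms. By Mehler's formula, the covariance of the $i$th and $j$th indicators is at most $\rho_{ij}^2t(1-t)$. Thus $\Var N(t)\le pAt$.

Let $1\le k\le p$ and $t=2k\alpha/p$. If $k\le R<2k$, then $N(t)\ge k$, while $EN(t)=2k\alpha\le k/2$. Chebyshev's inequality gives $P(k\le R<2k)\le8\alpha A/k$. Summing over $k,2k,4k,\cdots$ gives $P(R\ge k)\le16\alpha A/k$. By Corollary \ref{global},
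\[
\alpha\le E(H_R)\le H_KF_{\bSigma}(\alpha)+\sum_{k>K}\frac{P(R\ge k)}k\le H_KF_{\bSigma}(\alpha)+\frac{16\alpha A}K .
\]
The two special cases follow with $K=\lceil32A\rceil$ and $K=\lceil A\log A\rceil$. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{sharp}:}
Corollary \ref{global} gives the lower bound. We prove the upper bound in two steps.

\emph{Step 1: the limit as $\alpha\to0$.} Fix $p$ and positive numbers $a_1,\cdots,a_p$. Put $c_k=\bP^{-1}(k\alpha/(2p))$ and $c=c_p$. Then $c\to\infty$, $c_k\ge c$ and $c_k/c\to1$. For small $\alpha$, define
\[
Z_j=b_jW+e_j\xi_j,\qquad e_j=\sqrt{2a_j}/c,\qquad b_j=(1-e_j^2)^{1/2},
\]
where $W,\xi_1,\cdots,\xi_p$ are independent standard normal variables.

Each difference $Z_j-Z_l$ has variance $O(c^{-2})$. So the probability that some $Z_j\ge c$ and some $Z_l\le-c$ is at most $\exp(-\kappa_0c^4)$ for a constant $\kappa_0>0$ and all large $c$. This is $o(\alpha)$. By symmetry,
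\[
F_{\bSigma}(\alpha)\le2P(\text{for some }k,\text{ at least }k\text{ of the }Z_j\text{ are }\ge c_k)+o(\alpha).
\]
Now $Z_j\ge c_k$ exactly when $W\ge\tau_{jk}:=(c_k-e_j\xi_j)/b_j$. Given $\xi_1,\cdots,\xi_p$, the probability in the last display is the maximum over $k$ of the $k$th largest of $\bP(\tau_{1k}),\cdots,\bP(\tau_{pk})$.

We have $\tau_{jk}=c_k+(a_j-\sqrt{2a_j}\,\xi_j)/c+o(1/c)$. By Mills' ratio,
\[
\frac{2\bP(\tau_{jk})}{\alpha}\longrightarrow\frac kp\,Y_j,\qquad Y_j=\exp(\sqrt{2a_j}\,\xi_j-a_j).
\]
Once $b_j\ge1/2$ and $c\ge1$, we also have $\tau_{jk}\ge c-2e_j|\xi_j|$. Since $\lambda$ is increasing, this gives
\[
2\bP(\tau_{jk})/\alpha\le\exp\{2e_j|\xi_j|\lambda(c)\}\le\exp(4\sqrt{2a_j}\,|\xi_j|).
\]
By dominated convergence,
\begin{equation}\label{HR}
\limsup_{\alpha\to0}\frac{F_{\bSigma}(\alpha)}\alpha\le E\sup_{y>0}\,y\,\widehat G(y),
\qquad \widehat G(y)=\frac1p\#\{j:Y_j\ge y\}.
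\end{equation}

\emph{Step 2: the choice of the $a_j$.} Let $p$ be large and put $L=\log p-2(\log p)^{2/3}$. Draw the $a_j$ independently and uniformly from $(0,L)$. It suffices to bound the right side of (\ref{HR}) on average over this draw, since some realization then does at least as well.

The $Y_j$ are now i.i.d.\ with mean one and a continuous survival function $G$. Let $P^*$ be the measure with density $Y_1$ with respect to $P$. Under $P^*$, $a_1$ is still uniform, and $\log Y_1\sim N(a_1,2a_1)$ given $a_1$. So the $P^*$-density $g$ of $\log Y_1$ satisfies
\[
g(v)\le\frac1L\int_0^\infty\frac{e^{-(v-a)^2/(4a)}}{\sqrt{4\pi a}}\,da=\frac{e^{(v-|v|)/2}}L\le\frac1L .
\]
Consequently $yG(y)=\int_{\log y}^\infty ye^{-v}g(v)\,dv\le1/L$ for every $y>0$.

Let $\widehat U$ be the empirical distribution function of the uniform variables $G(Y_j)$. Then $\widehat G(y)\le\widehat U(G(y))$. Put $u_0=L/p$ and $y_1=p/L^3$. There are three cases: $G(y)\ge u_0$; $G(y)<u_0$ and $y\le y_1$; and $y>y_1$. Treating them in turn gives
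\[
\sup_yy\,\widehat G(y)\le\frac1L\sup_{u_0\le u\le1}\frac{\widehat U(u)}u+y_1\widehat U(u_0)+\frac1p\sum_{j=1}^pY_jI(Y_j>y_1).
\]
By Lemma \ref{doob}, the first term has mean at most $L^{-1}(1+2L^{-1/2})$. The second has mean $L^{-2}$. For large $p$ we have $\log y_1\ge L+L^{2/3}$, so the third has mean
\[
P^*(Y_1>y_1)\le\exp(-L^{1/3}/4).
\]
The total is $(1+o(1))/L$. Since $L/H_p\to1$, the theorem follows. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{fixed}:}
The lower bound is Corollary \ref{global}. For the upper bound we may assume that $p$ is large. The letter $C$ denotes constants that depend only on $\alpha$.

\emph{Step 1: the model.} Let $m=\lfloor p^{1/130}\rfloor$. For each $j$, independently, draw a label $l_j$ uniformly from $\{1,\cdots,m\}$ and a loading $b_j$ uniformly from $[1/2,3/4]$. Set
\[
Z_j=b_jW_{l_j}+(1-b_j^2)^{1/2}\xi_j,
\]
where all the $W_l$ and $\xi_j$ are independent standard normal variables. Given the labels and loadings, this is model (\ref{model}) with $\bmu=0$, non-negative correlations and smallest eigenvalue at least $7/16$. It suffices to bound the rejection probability averaged over the labels and loadings.

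Given $W=(W_1,\cdots,W_m)$, the $P$-values are i.i.d.\ with the continuous distribution function
\[
G_W(t)=\frac tm\sum_{l=1}^m\ell(t,W_l),\qquad
\ell(t,w)=\frac{P(P_j\le t\mid W_{l_j}=w)}t .
\]
Note that $E\,\ell(t,W_1)=1$.

\emph{Step 2: two bounds on $\ell$.} Given $b_j=b$ and $Z_j=z$, the variable $W_{l_j}$ is $N(bz,1-b^2)$. Its density at $w$ is at most $2\phi(w-bz)$. With $t=2\bP(c)$, Bayes' formula gives
\begin{equation}\label{bayes}
\ell(t,w)\,\phi(w)\le8\sup_{|z|\ge c}\int_{1/2}^{3/4}\phi(w-bz)\,db .
\end{equation}
Eight times the integral is at most $\min(1,8/|z|)$ for every $z$. If $|z|<|w|$, it is also at most $2\phi(w/4)$. Hence there is an absolute constant $C_0$ such that, for all $t$ and $w$,
\begin{equation}\label{env}
\ell(t,w)\le\Lambda(w):=\frac{C_0\,e^{w^2/2}}{1+|w|}.
\end{equation}

Next put $w_*=2\sqrt{\log m}$ and $t_0=2\bP(8w_*)$. For large $m$ we have $t_0\ge m^{-129}$, and so $pt_0\ge m$. If $|w|\le w_*$ and $|z|\ge8w_*$, then $|w-bz|\ge3w_*$. By (\ref{bayes}),
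\begin{equation}\label{deep}
\ell(t,w)\le2\phi(3w_*)/\phi(w_*)=2m^{-16}\qquad\text{for }t\le t_0,\ |w|\le w_* .
\end{equation}

\emph{Step 3: a bound on $G_W$.} Fix $\eta>0$ with $(1+\eta)^2(1+2\eta)\le1/\alpha$, and put $\kappa=(1+\eta)(1+2\eta)$. Define $1<w_1<w_2$ by $\Lambda(w_1)=m/\log^2m$ and $\Lambda(w_2)=m$. Both are asymptotic to $\sqrt{2\log m}$, so $w_2<w_*$ for large $m$. We exclude three events.

First,
\[
P(\max_l|W_l|>w_2)\le2m\,\phi(w_2)/w_2\le C/\log m .
\]

Second, let $X=m^{-1}\sum_l\Lambda(W_l)I(w_1<|W_l|\le w_2)$. Then $EX\le C\log(w_2/w_1)\to0$, and
\[
\Var X\le\frac Cm\int_{w_1}^{w_2}\frac{e^{w^2/2}}{w^2}\,dw\le\frac{C\,e^{w_2^2/2}}{m\,w_1^3}\le\frac C{\log m}.
\]
By Chebyshev's inequality, $P(X>\eta)\le C/\log m$.

Third, fix $t$ and consider $m^{-1}\sum_l\ell(t,W_l)I(|W_l|\le w_1)$. For large $m$, (\ref{env}) shows that its summands lie in $[0,m/\log^2m]$, and they have mean at most one. So this average has mean at most one and variance at most $\log^{-2}m$. The grid $\{(1+\eta)^{-k}:k\ge0\}$ has at most $C\log m$ points in $[t_0,1]$. The probability that the average exceeds $1+\eta$ at one of them is at most $C/\log m$.

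Outside these three events, $G_W(t)\le(1+2\eta)t$ at every grid point in $[t_0,1]$. Using the monotonicity of $G_W$ between grid points, and (\ref{deep}), we conclude that with probability at least $1-C/\log m$,
\begin{equation}\label{good}
G_W(t)\le\kappa t\quad(t_0\le t\le1),\qquad G_W(t)\le2m^{-16}t\quad(0<t\le t_0).
\end{equation}

\emph{Step 4: the rejection probability.} Condition on a value of $W$ satisfying (\ref{good}). Let $\widehat U$ be the empirical distribution function of the independent uniform variables $G_W(P_j)$. If BH rejects, then $\widehat U(G_W(t))\ge t/\alpha$ for some $t\in(0,\alpha]$.

If $t\ge t_0$, then $\kappa t<1$ and $\widehat U(\kappa t)/(\kappa t)\ge1/(\alpha\kappa)\ge1+\eta$. By Lemma \ref{doob}, this has probability at most $4/(\eta^2p\kappa t_0)\le C/m$. If $t<t_0$, then $\sup_u\widehat U(u)/u\ge m^{16}/(2\alpha)$, which has probability at most $2m^{-16}$. The total rejection probability is therefore at most $C/\log m\le C_\alpha/\log p$. \hfill$\square$

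\medskip\noindent\textbf{Proof of Corollary \ref{calib}:}
When $\bmu=0$, the FDR of the procedure is at least $F_{\bSigma}(\alpha')\ge\alpha'/H_p$, by Corollary \ref{global}. The second claim is Theorem \ref{signals}(ii) at level $\alpha'$. \hfill$\square$

\end{document}
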